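# Breathing neural clusters at arbitrary network size and astrocytic delay: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A breathing cluster is a group of neurons that alternates between synchrony and asynchrony under astrocytic feedback. For thermosensitive neurons with electric fields and noise, the evidence has so far been numerical, with ten neurons, exact symmetry and delays up to 1500. We prove that the same equations support breathing clusters on large random and modular networks, for every delay and without exact symmetry. The theorem concerns weak synapses, slow recovery and an open set of initial states. Its tolerances do not depend on network size, cluster size, delay or elapsed time. In every breath the cluster voltages first agree to any prescribed accuracy and then separate by almost a full spike amplitude. We determine the period, the desynchronization fraction and the corridor of astrocyte parameters in which breathing occurs. To leading order, none of these depends on the delay. We also bound the lifetime of the rhythm from below under field drift and noise.

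> Simulations suggest that astrocytes can switch a group of neurons in and out of synchrony. Here this behavior is derived from the model equations. A slow beat in the surrounding network modulates its coherence. The astrocyte converts this modulation into a change of synaptic strength, which carries the cluster back and forth across its locking threshold.

## I. Introduction

Astrocytes take part in the switching of cortical states [1]. Wang et al. [2] modeled this by letting network coherence control synaptic strength, and found that symmetric neurons synchronize intermittently. Nguessap, Njougouo and Ferreira [3] added temperature, electric fields and noise. Their simulations, with $N=10$ and delays $\tau\le1500$, indicate that breathing survives in a corridor of astrocyte parameters. They leave open whether it survives in larger networks with heterogeneous connections and approximate symmetry, and at longer delays.

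Related alternations occur in other adaptive networks, where they have been studied through simulations and reduced equations [4,5]. Contraction theory gives conditions for permanent cluster synchrony [6]. Intermittent locking of one phase oscillator under a prescribed slow modulation is analyzed in [7,8]. We know of no earlier proof of breathing in a neuron–astrocyte network.

We answer both questions of [3] affirmatively in an asymptotic regime. The proof uses phase reduction [9] and two further known ideas. The first is Izhikevich's singular phase response for relaxation oscillators [10], which is related to the fast synchronization mechanism of Somers and Kopell [11]. The second is that canards on a torus occupy exponentially thin parameter intervals [12]. We prove the versions that we need and combine them with network estimates that are uniform in size, delay and time.

## II. Model

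The equations of [3] are

$$
\begin{aligned}
\dot x_i&=(1-\xi)x_i-\tfrac13x_i^3-y_i+I+A\cos\omega t+\epsilon\,(x_s-x_i)\sum_jG_{ij}\Gamma(x_j),\\
\dot y_i&=c\,[x_i+a-be^{1/T}y_i]+rE_i,\\
dE_i&=ky_i\,dt+D\,dW_i,\\
\dot\epsilon&=-\alpha\epsilon+\beta R(t-\tau)+\gamma ,
\end{aligned}\tag{1}
$$

with $\Gamma(x)=1/(1+e^{-\lambda(x-\theta_s)})$. We keep the values $a=0.7$, $b=0.4$, $\xi=0.175$, $I=0.5$, $x_s=2$, $\theta_s=-0.25$ and $\lambda=10$. We allow $r>0$, $k,D\ge0$ and $G_{ij}\ge0$. The Wiener processes $W_i$ may be correlated.

A spike is an upward crossing of $x=0$. The quantity $R$ is the Kuramoto order parameter of the phases interpolated linearly between spikes. This rule is causal when $\tau$ exceeds two spike periods. For shorter delays we extrapolate from the preceding interspike interval. The proof covers both rules.

For a cluster $V_c$ of $m\ge2$ neurons with mean voltage $\hat x$, put

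$$\delta x_{\rm clu}=\frac1m\sum_{i\in V_c}|x_i-\hat x|.$$

The desynchronization fraction $P$ is the fraction of time during which $\delta x_{\rm clu}>\delta_{\rm th}$.

**Single neuron.** For $T\ge1$ and small $c$, the isolated neuron with $E=A=0$ has a hyperbolic attracting cycle (Appendix A). Let $\Omega$ be its frequency, $\Theta$ its asymptotic phase and $X(\Theta)$ its voltage. Let $Z=\partial_x\Theta$ on the cycle, and let $\bar z$ be the cycle average of $\partial_y\Theta$. Define

$$
H(\psi)=\frac1{2\pi}\int_0^{2\pi}Z(\theta)\,[x_s-X(\theta)]\,\Gamma(X(\theta+\psi))\,d\theta,
$$

and put $h=H-H(0)$ and $h_*=\max h$. A level $\ell$ is *simple* if $h=\ell$ has exactly two solutions on the circle, both with $h'\ne0$. Simple levels form an open set.

**Networks.** The neurons outside $V_c$ are divided into $M$ classes. The *home class* of such a neuron is its own class, and the home class of a cluster neuron is class 1. Fix $q\ge0$ and $p_0>0$. A network is *$\sigma$-admissible* if, for some $d>0$:

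1. Each class has $(1\pm\sigma)N/M$ members, and $m\le\sigma N$.
2. Each neuron receives total weight $(1\pm\sigma)d$ from its home class, $(q\pm\sigma)d$ from the other classes together, and at most $\sigma d$ from $V_c$.
3. Any two members $i,i'$ of a class $\mathcal C$ satisfy $\sum_{j\in\mathcal C}\min(G_{ij},G_{i'j})\ge p_0d$.

We treat two architectures.

- **(R)** has $M=3$. It includes random graphs with any fixed link probability $p_G$, in particular the value $0.7$ of [3]. Take equal classes, $d=p_GN/3$, $q=2$, $p_0=p_G/2$ and $m\le\sigma d$. By Hoeffding's inequality, the graph is admissible with probability tending to one as $N\to\infty$. This holds whether the cluster neurons share one random input vector or draw theirs independently.
- **(M)** has $M=2$ and $q=0$. It describes two modules with few links between them.

**Scaling and initial states.** Let $\eta$ be a small parameter, and define the field-induced detunings $\nu_i=r\bar zE_i/\eta$. We take

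$$
\gamma=\frac{\alpha\eta b_0}{d},\qquad \beta=\frac{\alpha\eta b_1}{d},\qquad \sqrt\Lambda\le\frac\alpha\eta\le2\sqrt\Lambda,\qquad |A|\le\sigma\eta. \tag{2}
$$

Here $\Lambda$ will be large, and $\Delta$ in the following table will be small.

| | nominal detunings $\nu^0$ | nominal initial phases |
|---|---|---|
| classes in (R) | $0,\ \Lambda,\ \Delta-\Lambda$ | $0,\ 0,\ \chi_0$ |
| classes in (M) | $0,\ \Delta$ | $0,\ \chi_0$ |
| neuron $i\in V_c$ | $-v_i$ | $-\psi_0$ |

The coherence profiles of the two architectures are

$$
\rho_{\rm R}(\chi)=\frac1{6\pi}\int_0^{2\pi}\big|1+e^{i\varphi}+e^{i(\chi-\varphi)}\big|\,d\varphi,\qquad \rho_{\rm M}(\chi)=|\cos(\chi/2)|.
$$

We write $\rho$ for either one and put $\bar\epsilon(\chi)=b_0+b_1\rho(\chi)$.

An initial state is *prepared* if each neuron is within $\sigma$ of the cycle, its phase and detuning are within $\sigma$ of their nominal values, and $|\epsilon(0)d/\eta-\bar\epsilon(\chi_0)|<\sigma$. These are open conditions. As history we set $R=\rho(\chi_0)$ until every neuron has fired twice. Let $t_*$ be the first time at which some $|\nu_i-\nu_i^0|$ reaches $2\sigma$.

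## III. Results

### A. Breathing Persists at Every Size and Delay

Define

$$P_*=\frac1{2\pi}\big|\{\chi\in[0,2\pi):\bar\epsilon(\chi)<1\}\big|. \tag{3}$$

The cluster detunings $v_i$ will lie in an interval of width $w$. A pair is *separated* if $|v_i-v_j|\ge w/10$.

**Theorem 1.** *Fix $T\ge1$, an architecture, $\delta\in(0,1/5)$, and $b_0,b_1>0$ with*

$$\min\bar\epsilon<1<\max\bar\epsilon\le2. \tag{4}$$

*For every sufficiently small $c$, and then every sufficiently small $\delta_{\rm th}$, there are constants $w,\Delta,\Lambda,\sigma>0$, angles $\chi_0,\psi_0$, and a closed set $\mathcal V\subset[h_*,h_*+w]$ of measure at least $(1-\delta)w$ with the following property.*

*Take any $\sigma$-admissible network, any $\tau\ge0$, any $\eta\in(0,\sigma]$, parameters satisfying (2), and a prepared state. Suppose that all $v_i\in\mathcal V$ and that at least three quarters of the cluster pairs are separated. Then, for every noise realization, $[\tau,t_*)$ splits into consecutive breaths, of which only the last can be incomplete. In every complete breath:*

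*(i) the duration is $(1\pm\delta)\,2\pi/(\eta\Delta)$;*

*(ii) $|P-P_*|\le\delta$, and all cluster voltages differ by less than $\delta_{\rm th}$ throughout a fixed number of intervals that fill at least a fraction $1-P_*-\delta$ of the breath;*

*(iii) each separated pair slips through more than $1/\delta$ cycles of relative phase and reaches $|x_i-x_j|>3$.*

*If $k=D=0$, then $t_*=\infty$. In general, let $Y$ bound $|y|$ near the cycle. Whenever $r|\bar z|kYt\le\sigma\eta/2$,*

$$\operatorname{Prob}(t_*\le t)\le2N\exp\!\Big(-\frac{\sigma^2\eta^2}{8r^2\bar z^2D^2t}\Big). \tag{5}$$

The full spike amplitude is about $3.63$. By (iii), $\delta x_{\rm clu}$ exceeds $3/m$ in every breath. For the three-neuron cluster of [3], the error therefore alternates between values below $0.01$ and values above $1$.

By (5), any prescribed number of breaths occurs with probability close to one when $k$ and $D$ are small. Network size reduces the permitted noise only by a factor of order $\sqrt{\log N}$.

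The separation condition can be met for every $m$, because two uniform samples from $\mathcal V$ are separated with probability greater than $3/4$.

### B. Astrocyte Parameters Set an Explicit Corridor

Put $\epsilon_c=\eta/d$. Up to the small spread of the cluster fields, this equals $r|\bar zE_i|/(dh_*)$ for $i\in V_c$. It is the synaptic strength at which the cluster can just lock to its inputs. The first two inequalities in (4) read

$$\gamma+\beta\min\rho<\alpha\epsilon_c<\gamma+\beta\max\rho. \tag{6}$$

This is a diagonal corridor in the $(\alpha,\gamma)$ plane. For (M), Eq. (3) becomes

$$P_*=\frac2\pi\arcsin\frac{\alpha\epsilon_c-\gamma}{\beta}.$$

For (R), a shift of $\varphi$ gives

$$3\rho_{\rm R}(\chi)=\Big\langle\sqrt{1+4\cos^2\varphi+4\cos\varphi\cos(\chi/2)}\Big\rangle_\varphi .$$

Pairing $\varphi$ with $\varphi+\pi$ and using concavity of the square root shows that $\rho_{\rm R}'>0$ on $(0,\pi)$. Direct integration gives $\rho_{\rm R}(0)=\frac19+\frac2{\sqrt3\pi}<0.479$. The bound $\sqrt{1+4\cos^2\varphi}\ge1+(\sqrt5-1)\cos^2\varphi$ gives $\rho_{\rm R}(\pi)>0.539$.

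Thus $b_0=1/3$ and $b_1=4/3$ satisfy (4) in both architectures. This choice has the default ratio $\beta/\gamma=4$ of [3].

### C. Slow Modulation Unlocks and Relocks the Cluster

The following properties of the neuron are proved in Appendix A.

**Proposition 2.** *Fix $T\ge1$. For small $c$, we have $\bar z<0$ and $h'(0)>0$. The proportion of levels in $[h_*/2,h_*]$ that are not simple tends to zero as $c\to0$.*

We shall show that the phase lag of each cluster neuron follows

$$\frac{d\psi}{ds}=v-\bar\epsilon(\chi)h(\psi),\qquad \chi=\chi_0+\Delta s,\qquad 0\le s\le L:=\frac{2\pi}\Delta, \tag{7}$$

with $v\in[h_*,h_*+w]$.

Since $\rho'\ne0$ almost everywhere, the distribution of $1/\bar\epsilon(\chi)$ is absolutely continuous. It does not depend on $c$. By Proposition 2 and (4), for small $c$ we can choose nonempty finite unions of closed arcs

$$K\subset\{\chi:h_*/\bar\epsilon(\chi)\text{ is simple}\},\qquad K_d\subset\{\chi:\bar\epsilon(\chi)<1\},$$

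which fill fractions at least $1-P_*-\delta$ and $P_*-\delta$ of the circle.

For $\chi$ near $K$, let $\psi_s(\chi)$ and $\psi_u(\chi)$ be the roots of $\bar\epsilon h=h_*$ with $h'>0$ and $h'<0$, respectively. Choose $\chi_0$ in the interior of $K$, and put $\psi_0=\psi_s(\chi_0)$. The next two lemmas are proved in Appendix B.

**Lemma 3 (relocking).** *Take $\zeta$, then $w$, then $\Delta$ sufficiently small. There is a closed set $\mathcal V\subset[h_*,h_*+w]$ of measure at least $(1-\delta)w$ with the following property. Every solution of (7) with $v\in\mathcal V$ and $|\psi(0)-\psi_0|\le2\zeta$ is within $2\zeta$ of $\psi_s(\chi)$ whenever $\chi\in K$, and within $\zeta$ of $\psi_0$ at $s=L$. Distances are taken modulo $2\pi$.*

**Lemma 4 (dephasing).** *There is $\zeta_0>0$ such that the following holds for small $w$ and then small $\Delta$. Any two solutions of (7) with separated values of $v$ are at circular distance at least $\zeta_0$ for all but a fraction $\delta$ of the time with $\chi\in K_d$. On each arc of $K_d$, their difference makes more than $1+1/\delta$ turns.*

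### D. The Full Network Follows the Reduced Rhythm

*Proof of Theorem 1.* It suffices to obtain errors bounded by an absolute multiple of $\delta$.

**Choice of constants.** Fix $c$, $K$, $K_d$ and $\zeta_0$ as above. The function $X$ is analytic. Its least period is $2\pi$, because $x(t)$ determines $y(t)$. Hence $X(\cdot+\varphi)-X$ has finitely many zeros when $\varphi\not\equiv0$. By compactness there is $\vartheta>0$ such that

$$\big|\{\theta:|X(\theta+\varphi)-X(\theta)|\le10\vartheta\}\big|\le2\pi\delta\qquad(\zeta_0/2\le|\varphi|\le\pi). \tag{8}$$

Take $\delta_{\rm th}\le\vartheta$, and take $\zeta$ small with $12\zeta\max|X'|<\delta_{\rm th}$. Choose $w$, $\Delta$ and $\mathcal V$ by Lemmas 3 and 4. We then take $\Lambda$ large and finally $\sigma$ small.

Implicit constants below may depend on everything chosen before $\Lambda$, and $C_\Lambda$ may also depend on $\Lambda$. No constant depends on $N,m,d,\eta,\tau$ or time. All estimates hold for $t<t_*$.

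Primes on time-dependent quantities denote derivatives in $s=\eta t$. We write $O^*(\mu)$ for a term whose integral over every interval of length at most one is $O(\mu)$. Gronwall's inequality gives the following fact.

**(G)** If a vector field is Lipschitz in the maximum norm, adding $O^*(\mu)$ to each component changes its solutions by $O(\mu)$ on intervals of fixed length. The constant does not depend on the dimension.

**Step 1: phase reduction.** The scaled coupling $\hat\epsilon=\epsilon d/\eta$ obeys

$$\hat\epsilon'=(\alpha/\eta)\,[\,b_0+b_1R(s-\eta\tau)-\hat\epsilon\,]. \tag{9}$$

Since $0\le R\le1$, we have $b_0/2\le\hat\epsilon\le b_0+b_1+1$ and $\hat\epsilon'=O(\sqrt\Lambda)$.

Each neuron is therefore an isolated oscillator with an input of size at most $C_\Lambda\eta$. The cycle is hyperbolic and $\eta\le\sigma$, so the neuron stays within $C_\Lambda\sigma$ of it.

Put $\theta_i=\Theta(x_i,y_i)-\Omega t$ and apply the chain rule. Replacing each state by the point of the cycle with the same phase, replacing $\nu_i$ by $\nu_i^0$, and dropping the forcing changes $\theta_i'$ by at most $C_\Lambda\sigma$. During one spike period, $\hat\epsilon$ and all $\theta_j$ change by at most $C_\Lambda\eta$. Integrating period by period gives

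$$\theta_i'=\nu_i^0+\frac{\hat\epsilon}{d}\sum_jG_{ij}H(\theta_j-\theta_i)+O^*(C_\Lambda\sigma). \tag{10}$$

We choose $\sigma$ so that $C_\Lambda\sigma\le1/\Lambda$.

**Step 2: inputs from other classes.** In (R), let $j$ belong to a class other than the home class of $i$. By (10), on any interval of length $2\pi/\Lambda$,

$$\theta_j-\theta_i=\text{const}+n\Lambda s+O(1/\Lambda),\qquad n\in\{\pm1,\pm2\}.$$

On the same interval $\hat\epsilon$ changes by $O(\Lambda^{-1/2})$. Thus $\hat\epsilon H(\theta_j-\theta_i)=\hat\epsilon\bar H+O^*(\Lambda^{-1/2})$, where $\bar H$ is the mean of $H$. In (M), inputs from the other class are $O(\sigma)$. Inputs from $V_c$ are $O(\sigma)$ in both cases.

The drift $\hat\epsilon\,[q\bar H+H(0)]$ is common to all neurons, and we remove it by a rotating frame. This leaves

$$\theta_i'=\nu_i^0+\hat\epsilon\sum_j\hat G_{ij}\,h(\theta_j-\theta_i)+O^*(\Lambda^{-1/2}), \tag{11}$$

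where $\hat G_{ij}$ are the weights from the home class, normalized to sum to one.

**Step 3: coherence of the classes.** Consider one class and omit the error in (11). While its phase spread is small, $h(\varphi)/\varphi\ge h'(0)/2$ for all nonzero differences $\varphi$ that occur. If $i$ and $l$ have the largest and smallest phases, then

$$
(\theta_i-\theta_l)'\le-\frac{\hat\epsilon h'(0)}2\sum_j\min(\hat G_{ij},\hat G_{lj})\,(\theta_i-\theta_l)\le-\frac{b_0p_0h'(0)}8(\theta_i-\theta_l).
$$

Applying (G) on successive unit intervals shows that the true spread stays $O(\Lambda^{-1/2})$.

Choose a reference phase $\theta_{(n)}$ in each class. Put $\chi=\theta_{(2)}+\theta_{(3)}-2\theta_{(1)}$ in (R) and $\chi=\theta_{(2)}-\theta_{(1)}$ in (M). For $i\in V_c$ put $\psi_i=\theta_{(1)}-\theta_i$. Then (11) gives

$$\chi'=\Delta+O^*(\Lambda^{-1/2}),\qquad \psi_i'=v_i-\hat\epsilon\,h(\psi_i)+O^*(\Lambda^{-1/2}). \tag{12}$$

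These estimates use only $0\le R\le1$, which is why the delay does not enter them.

**Step 4: the astrocyte.** The cycle crosses $x=0$ transversally, once in each direction. The spike phases therefore equal $\Theta(x_i,y_i)$ up to a common constant and an error $C_\Lambda\sigma$. After a start-up interval of length $O(\eta)$,

$$R=\Big|\frac1M\sum_ne^{i\theta_{(n)}}\Big|+O(\Lambda^{-1/2}).$$

In (M) this is $\rho(\chi)+O(\Lambda^{-1/2})$. In (R) the same holds for the mean of $R$ over any interval of length $2\pi/\Lambda$, because $\theta_{(2)}-\theta_{(1)}$ makes one almost uniform turn.

Set $\chi=\chi_0$ for $s<0$ and solve (9) by variation of constants. The exponential kernel has mass one and mean lag at most $\Lambda^{-1/2}$. Its relative variation over an interval of length $2\pi/\Lambda$ is $O(\Lambda^{-1/2})$. Since $\rho$ is Lipschitz,

$$\hat\epsilon(s)=\bar\epsilon\big(\chi(s-\eta\tau)\big)+O(\Lambda^{-1/2}). \tag{13}$$

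**Step 5: induction over breaths.** On $[0,\eta\tau]$, Eq. (13) gives $\hat\epsilon=\bar\epsilon(\chi_0)+O(\Lambda^{-1/2})$. The time-one map of the corresponding autonomous lag equation sends $[\psi_0-\zeta,\psi_0+\zeta]$ strictly into itself. By (G), each $\psi_i$ is within $2\zeta$ of $\psi_0$ at $s_0=\eta\tau$, however large $\tau$ is.

For $n\ge1$, let $s_n-\eta\tau$ be the first time at which $\chi=\chi_0+2\pi n$. The breaths are the intervals $[s_n,s_{n+1}]$. By (12), their length is $L+O(\Lambda^{-1/2})$, which proves (i).

By (12), (13) and (G), during a breath each $\psi_i$ stays within $O(\Lambda^{-1/2})$ of the solution of (7) with the same starting value. Take $\Lambda$ so large that these errors, including the error in the length, total less than $\min(\zeta,\zeta_0/4,1)$. Lemma 3 then shows that a lag starting within $2\zeta$ of $\psi_0$ also ends there. By induction, Lemmas 3 and 4 apply in every breath.

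**Step 6: voltages.** When the angle $\chi$ of (7) lies in $K$, cluster phases differ by at most $6\zeta$. Their voltages then differ by less than $\delta_{\rm th}$. This gives the synchronized intervals in (ii), and $P\le P_*+2\delta$.

When that angle lies in $K_d$, consider a separated pair. Its phase difference is constant over each spike period, up to $C_\Lambda\eta$. By Lemma 4 it takes every value, so $|x_i-x_j|$ comes close to $\max X-\min X>3.5$. With the count of turns in Lemma 4, this proves (iii).

Lemma 4 and (8) also show that $|x_i-x_j|>8\vartheta$ for all but a fraction $3\delta$ of the time in $K_d$. Now suppose $\delta x_{\rm clu}\le\vartheta$ at some instant. At least three quarters of the cluster is then within $4\vartheta$ of $\hat x$, so at least half of all pairs differ by at most $8\vartheta$. At least a quarter of all pairs are therefore both separated and this close. Averaging over pairs shows that such instants fill at most a fraction $12\delta$ of the time in $K_d$. Hence $P\ge P_*-14\delta$, which completes (ii).

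**Step 7: lifetime.** Up to time $t_*$, we have $|E_i(t)-E_i(0)|\le kYt+D|W_i(t)|$. Under the stated condition, $t_*\le t$ requires some $|W_i|$ to reach $\sigma\eta/(2r|\bar z|D)$ by time $t$. The Gaussian maximal inequality and a union bound give (5). If $k=D=0$, the fields are constant and $t_*=\infty$. ∎

The same proof describes the two sides of the corridor.

- If $\max\bar\epsilon<1$, take $K_d$ to be the whole circle and omit Lemma 3. Then $P\ge1-\delta$.
- If $1<\min\bar\epsilon\le\max\bar\epsilon\le2$, omit Lemma 4. Then $P\le\delta$.

It also shows the role of feedback. If $\beta=0$ and $b_0<1$, then $P\ge1-\delta$. If $\beta=0$ and the level $h_*/b_0$ is simple, the first argument of Step 5 keeps the cluster synchronized for all $t<t_*$.

## IV. Discussion

Theorem 1 shows that breathing in Eqs. (1) is not an effect of small size, short delay or exact symmetry. Cluster neurons may have different presynaptic partners. They need only nearly equal input weights from each class and nearby field values.

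In this regime the delay shifts the rhythm in time and leaves its period and $P$ unchanged to leading order. This agrees with the nearly flat dependence of $P$ on $\tau$ reported in [3]. The mechanism differs from the interpretation offered there, in which stronger coupling destabilizes the cluster. Here stronger coupling restores synchrony, and the background beat sets the pace.

The result has several limits. It requires small $c$, weak coupling and weak forcing, and its constants have not been evaluated. It therefore does not certify the particular simulations with $c=0.1$ and $N=10$. The formula for $P$ concerns small thresholds. The prepared states form an open set but are not the uniformly random states used in [3], and in a large random graph it is the field values that single out the cluster. Finally, with $k>0$ or $D>0$ the theorem guarantees a long but finite lifetime, because nothing in (1) holds the fields near their initial values.

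## V. Conclusion

The thermosensitive neuron–astrocyte equations have breathing clusters on large random and modular networks, at every delay and every temperature $T\ge1$, without exact symmetry. The period and the desynchronization fraction are given by Theorem 1, and the corridor by (6). Extending the proof to strong coupling and unprepared initial states remains open.

## Appendix A: Phase response of the thermosensitive neuron

We prove Proposition 2. Dots now denote derivatives in $u=ct$. Put

$$B=be^{1/T}\in(0.4,1.088),\qquad \kappa=\sqrt{1-\xi}=0.9082\ldots,$$

$$f(x)=\kappa^2x-x^3/3+I,\qquad g(x)=x+a-Bf(x).$$

The neuron obeys $c\dot x=f(x)-y$ and $\dot y=x+a-By$, so

$$c\ddot x=(f'-cB)\dot x-g. \tag{A1}$$

We have $g'>0$ everywhere and $g'\ge1$ for $|x|\ge\kappa$. Moreover,

$$
\begin{aligned}
g(-\kappa)&\in(-0.209,-0.208),& g(2\kappa)&\in(2.51,2.52),\\
g(\kappa)&\in(0.52,1.21),& g(-2\kappa)&\in(-2.21,-1.51).
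\end{aligned}
$$

**The cycle.** The critical curve $y=f(x)$ is S-shaped, with nondegenerate folds at $\pm\kappa$ and attracting outer branches. On those branches the slow flow $\dot x=g/f'$ points toward the folds, where $g\ne0$. Under these conditions there is, for small $c$, a hyperbolic attracting cycle that converges to the singular relaxation orbit [13, Theorem 2.1].

The singular orbit $x_0(u)$ jumps from $-\kappa$ to $2\kappa$ at $u=0$ and descends to $\kappa$ at time $u_1$. It then jumps to $-2\kappa$ and returns to $-\kappa$ at time $\Pi$. Since $g(x)+g(-x)=1.4-B>0$, we have $u_1<\Pi/2$.

The period converges to $\Pi$, and we identify the time circles by rescaling. Away from the jumps, $x\to x_0$ locally uniformly, and (A1) gives $\dot x\to\dot x_0$. The voltage has one maximum and one minimum per period, because the half-axes on either side of the unique equilibrium are transversals in the $(x,\dot x)$ plane.

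**The adjoint solution.** Write $(cp,z)$ for the gradient of the asymptotic phase, measured in units of $u$. The adjoint equations and their normalization are

$$c\dot p=-f'p-z,\qquad \dot z=p+Bz,\qquad c\dot z\dot x+gz=1. \tag{A2}$$

They imply $c\ddot z=(cB-f')\dot z-g'z$. Every critical point of $z$ therefore has $z=1/g(x)$ and is a strict local maximum of $|z|$.

Fix a small $\iota>0$. The two *layers* are the time intervals in which $|x|$ falls from $\kappa+\iota$ to $\kappa-\iota$. Each of the two remaining *passages* consists of a jump followed by a slow branch. Let $\|z\|=\max|z|$.

By the mean value theorem, $|p|\le C_\iota\|z\|$ at some time while $|x|$ falls from $\kappa+\iota$ to $\kappa+\iota/2$. The equation for $p$ contracts backward in time while $|x|\ge\kappa+\iota/2$, so a bound of this form holds along the preceding branch and landing. The rest of the passage lasts $O(c)$. Gronwall's inequality now gives $|p|,|\dot z|\le C_\iota\|z\|$ on both passages.

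The normalization gives $z=1/g(x)+O(c\|z\|)$ on compact parts of the branches. During a jump, the bound on $\dot z$ then gives $z=1/g(\pm2\kappa)+o(1+\|z\|)$, with the sign of the landing point.

The maximum of $|z|$ occurs at a critical point. If $|x|\ge\kappa-\iota$ there, then $\|z\|=1/|g(x)|$ is bounded. Otherwise the point lies in a jump, and $\|z\|\le C+o(\|z\|)$. Thus $z$ is bounded uniformly in $c$. It follows that, locally uniformly on the open branches,

$$z\to\frac1{g(x_0)},\qquad p\to\frac1{g(x_0)|f'(x_0)|}.$$

In the layer at $\kappa$, $z$ enters increasing, at the value $1/g(\kappa+\iota)+o(1)$, and leaves at $1/g(-2\kappa)+o(1)$. All its critical points there are maxima, so there is exactly one, at a time $u_*$. Thus $z$ rises by $O(\iota)$ until $u_*$ and then falls monotonically. The layer at $-\kappa$ is the same with signs reversed.

**Sign of $\bar z$.** By bounded convergence,

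$$\int z\,du\to\int_\kappa^{2\kappa}|f'(x)|\,\big[g(x)^{-2}-g(-x)^{-2}\big]\,dx<0.$$

**Sign of $h'(0)$.** Put $Q=(x_s-x)p$ and $S=\Gamma(x)$. Up to positive rescalings of its value and argument,

$$H(\varphi)=\int Q(u)S(u+\varphi)\,du.$$

We use this normalization below. Then $H'(0)=\int(\dot z-Bz)\,\dot x\,(x_s-x)\Gamma'(x)\,du$. The weight $(x_s-x)\Gamma'(x)$ lies between two positive constants, because $2\kappa<x_s$. Since $x$ has bounded variation, the passages and the term $Bz$ contribute at most $C_\iota$ in absolute value.

Near a fold, (A1) shows that at any critical point of the speed $V=|\dot x|$,

$$c\ddot V=V(2|x|V-g').$$

So $V$ has no large local maximum. Its limit $|g/f'|$ increases without bound toward the fold. For small $\iota$ and then small $c$, $V$ therefore increases throughout each layer. The convergence of $\dot z$ on the open branch shows that $u_*$ comes after any fixed point of that branch, so $V(u_*)\to\infty$.

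In a layer, $\dot z\dot x$ is negative before $u_*$ and positive afterwards. The layer's contribution from $\dot z\dot x$ is thus at least $V(u_*)\,[C^{-1}-O(\iota)]$. Fixing $\iota$ small gives $H'(0)\to+\infty$.

**Limit of the phase response.** Let $c\to0$ and then $\iota\to0$. The estimates above split $Q$ into three parts:

- a nonnegative part that concentrates at $u=0$, where $x\approx-\kappa$, with mass tending to $Q_+$;
- a nonpositive part that concentrates at $u_1$, with mass tending to $-Q_-$;
- a remainder that converges in $L^1$ to $Q_0=(2-x_0)/(g(x_0)|f'(x_0)|)$.

The masses are

$$
Q_+=(2+\kappa)\Big[\frac1{g(2\kappa)}-\frac1{g(-\kappa)}\Big]\in(15,15.2),\qquad
Q_-=(2-\kappa)\Big[\frac1{g(\kappa)}-\frac1{g(-2\kappa)}\Big]<2.9.
$$

Let $U_+$ and $U_-$ be the integrals of $|Q_0|$ over the upper and lower branches. Each equals $\int(2-x)g^{-2}\,|dx|$ over its branch. On the upper branch $2-x\le(2-\kappa)g'$. On the lower branch $2-x\le(2+\kappa)g'$, since $2\kappa B(2+\kappa)>1$. Integrating $g'/g^2$ gives

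$$U_+<Q_-,\qquad U_-<Q_+. \tag{A3}$$

The function $\dot S$ splits in the same way. Its concentrated masses are $S_+>0$ at $0$ and $-S_-<0$ at $u_1$. Its remainder converges in $L^1$ to $\dot S_0=\Gamma'(x_0)\dot x_0$.

The quantity $|\dot S_0|=\Gamma'|g|/|f'|$ increases in time along each branch. Indeed, $|f'|$ decreases, and $\log\Gamma'$ grows at rate at least $9.9$ per unit decrease of $|x|$. The rate of decrease of $\log|g|$ is only

$$\frac{g'}{|g|}\le\frac{1+3(|x|-\kappa)}{0.2+(|x|-\kappa)}\le5.$$

**Simple levels.** Insert both splittings into $H'(\varphi)=\int Q(u)\dot S(u+\varphi)\,du$. The products of concentrated parts give a nonnegative term concentrating at $\varphi=0$ and nonpositive terms concentrating at $\pm u_1$. The rest converges in $L^1$ to

$$
Q_+\dot S_0(\varphi)-Q_-\dot S_0(u_1+\varphi)+S_+Q_0(-\varphi)-S_-Q_0(u_1-\varphi)+\int Q_0(u)\dot S_0(u+\varphi)\,du. \tag{A4}
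$$

Let $0<\varphi<u_1$. Then $\varphi$ and $u_1-\varphi$ lie on the upper branch, while $-\varphi$ and $u_1+\varphi$ lie on the lower one. The first four terms of (A4) are therefore negative. The integrand is positive only when $u$ and $u+\varphi$ lie on different branches. By the monotonicity of $|\dot S_0|$, the integral is at most

$$U_+\dot S_0(u_1+\varphi)+U_-|\dot S_0(\varphi)|.$$

By (A3), the expression (A4) is negative. Hence the downward variation of $H$ on $[-\iota,\iota]$ and its upward variation on $[\iota,u_1+\iota]$ both tend to zero as $c\to0$ and then $\iota\to0$.

We have $\Gamma<0.002$ on the lower branch and near $-\kappa$, and $\Gamma>0.99$ on the upper branch. For small $c$, the mass bounds therefore give

$$|H(0)|<3,\qquad \max H>14,\qquad H<3\ \text{ on }[u_1+\iota,\Pi-\iota].$$

For the second bound, evaluate $H$ at a small fixed $\varphi>0$. Thus $h_*>11$. Levels of $h$ in $[h_*/2,h_*]$ correspond to levels of $H$ above $5$, and these are attained only in $(-\iota,u_1+\iota)$.

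Discard the finitely many critical values of $H$. Discard also the levels crossed downward in $[-\iota,\iota]$ or upward in $[\iota,u_1+\iota]$. Their measure is at most the sum of the two vanishing variations. Every remaining level is crossed exactly once in each direction, so it is simple. ∎

## Appendix B: Relocking and dephasing

*Proof of Lemma 3.* Enlarge each arc of $K$ by $2\mu$ at both ends to obtain $K'$. Take $\mu$ so small that the arcs remain disjoint and all their levels remain simple. The roots $\psi_s$ and $\psi_u$ are Lipschitz on $K'$. For small $\zeta$ there is $\lambda_0>0$ such that $\bar\epsilon h'\ge\lambda_0$ within $2\zeta$ of $\psi_s$, and $\bar\epsilon h'\le-\lambda_0$ within $2\zeta$ of $\psi_u$.

Outside the $\zeta$-neighborhoods of the roots, $h_*-\bar\epsilon h$ is bounded away from zero. For small $w$ and $\Delta$, it dominates both $v-h_*$ and the motion of the roots. So, while $\chi\in K'$:

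- the $\zeta$-tube and the $2\zeta$-tube about $\psi_s$ are forward invariant;
- the open $\zeta$-tube $\mathcal U$ about $\psi_u$ cannot be entered;
- a solution outside $\mathcal U$ reaches the $\zeta$-tube about $\psi_s$ in a time bounded independently of $\Delta$.

Place a *checkpoint* a time $\mu/\Delta$ after each entry of $\chi$ into $K'$. Call $v$ *bad* if some solution starting within $2\zeta$ of $\psi_0$ lies in $\mathcal U$ at a checkpoint. The bad set is relatively open. Its complement $\mathcal V$ has the stated dynamical property, by the three facts above.

It remains to bound the measure of the bad set. Lift $\psi$ to the real line. Solutions travel a distance $O(1/\Delta)$, so only $O(1/\Delta)$ combinations of a checkpoint and a lift of $\mathcal U$ can occur.

Suppose that $v<\tilde v$ are bad for the same combination. The difference $\Psi$ of the corresponding solutions satisfies

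$$\Psi'=\tilde v-v-\bar\epsilon\,h'(\cdot)\,\Psi,$$

with $h'$ evaluated at an intermediate point. Both solutions stay in the stable tube on $[0,\mu/\Delta]$, so

$$\Psi(\mu/\Delta)\ge(\tilde v-v)/C-4\zeta e^{-\lambda_0\mu/\Delta}.$$

Either $\tilde v-v=O(e^{-\lambda_0\mu/\Delta})$, or $\Psi$ is positive from then on. In the second case, both solutions lie in the same lift of $\mathcal U$ for the time $\mu/\Delta$ before the checkpoint. There $\Psi'\ge\tilde v-v+\lambda_0\Psi$, and therefore

$$2\zeta\ge(\tilde v-v)\,(e^{\lambda_0\mu/\Delta}-1)/\lambda_0.$$

In both cases $\tilde v-v=O(e^{-\lambda_0\mu/\Delta})$. The bad set has measure $O(\Delta^{-1}e^{-\lambda_0\mu/\Delta})$, which is below $\delta w$ for small $\Delta$. ∎

*Proof of Lemma 4.* On $K_d$, the function $F=v-\bar\epsilon h$ is bounded below by a positive constant. Define

$$\varpi(v,\chi)=\frac{2\pi}{\int_0^{2\pi}d\psi/F},\qquad \Phi=\varpi\int_0^\psi\frac{d\tilde\psi}{F}.$$

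The function $\Phi-\psi$ is periodic in $\psi$, and $\Phi'=\varpi+O(\Delta)$ along solutions. By the Cauchy–Schwarz inequality,

$$1\le\partial_v\varpi=\frac{\varpi^2}{2\pi}\int_0^{2\pi}\frac{d\psi}{F^2}\le C.$$

Take separated values $v,\tilde v$ and $\Delta\ll w$. The difference of the two angles $\Phi$ then moves monotonically, with speed between $|\tilde v-v|/2$ and $2C|\tilde v-v|$. On each arc it makes at least a constant multiple of $w/\Delta$ turns. Since $\Phi-\psi$ is bounded, the claim about turns follows.

If the two lags are within $\zeta_0$ on the circle, the two angles $\Phi$ are within $O(\zeta_0+w)$. By the speed bounds, this happens for a fraction $O(\zeta_0+w)$ of the time. The constant does not depend on $w$ or $\Delta$, so small $\zeta_0$ and $w$ give the result. ∎
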